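\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Totients in arbitrary residue classes]
{The smallest totient in an arbitrary residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least $n$ with $\varphi(n)\equiv a\Mod{m}$ when $a$ and $m$ need not be coprime. If the class contains a multiple of $4$, then $n\le m^{7/3+o(1)}$. In the other classes the least solution can exceed $\exp(m^{c/\log\log m})$, and deciding whether there is a solution at all is NP-complete.
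\end{abstract}

\maketitle

\section{Introduction}
A totient is a value of Euler's function $\varphi$. By a theorem of Dence and Pomerance \cite{DP}, there are infinitely many totients in every residue class that contains a multiple of $4$. The only odd totient is $1$, so this leaves the classes all of whose members are $2\Mod{4}$. Ford, Konyagin and Pomerance \cite{FKP} reduced the existence of totients in such a class to a congruence with an unknown exponent, and proved that the totient-free classes cover almost all integers that are $2\Mod{4}$.

When the class $a\Mod{m}$ contains a totient, write $N(a,m)$ for the least $n$ with $\varphi(n)\equiv a\Mod{m}$, and let $N^*(m)$ be the maximum of $N(a,m)$ over all such classes. For $\gcd(2a,m)=1$, the work of Friedlander and Shparlinski \cite{FS}, Garaev \cite{Ga}, Cilleruelo and Garaev \cite{CG} and Jha \cite{Jha} has led to the bound $N(a,m)\ll_\epsilon m^{2+\epsilon}$, an analogue of Linnik's theorem. Friedlander and Shparlinski \cite[Open Question 7]{FS} asked whether $N^*(m)$ is also bounded by a fixed power of $m$. Friedlander and Luca \cite{FL} showed that it is not. They found infinitely many $m$ with
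\[
\frac{\log N^*(m)}{\log m}\gg\left(\frac{\log\log m}{\log\log\log m}\right)^{1/2},
\]
and under the Generalised Riemann Hypothesis they replaced the right side by $(\log m/\log\log m)^{1/2}$.

This paper shows where the analogue of Linnik's theorem holds and how badly it can fail. We first prove that it holds in all the classes of Dence and Pomerance. In particular, no coprimality condition is needed when $m$ is odd.

\begin{thm}\label{t:upper}
Let $\epsilon>0$. If the class $a\Mod{m}$ contains a multiple of $4$, then
\begin{equation}\label{e:all}
N(a,m)\ll_\epsilon m^{7/3+\epsilon}.
\end{equation}
If $m$ is odd, $a$ is any integer and $g=\gcd(a,m)$, then
\begin{equation}\label{e:odd}
N(a,m)\ll_\epsilon m^{\epsilon}\left(\frac{m^2}{g}+mg^{4/3}\right).
\end{equation}
\end{thm}

\noindent The case $g=1$ of \eqref{e:odd} is Jha's theorem, which we do not improve. The exponent $2+\epsilon$ persists for all $g\le m^{3/4}$. For large $g$ one cannot avoid Linnik's problem for primes: if $\ell\equiv1\Mod{3}$ is prime and $\varphi(n)\equiv\ell\Mod{3\ell}$, then $n$ has a prime factor that is $1\Mod{\ell}$.

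Our main result is that the least solution in the remaining classes can be almost doubly exponential in $\log m$.

\begin{thm}\label{t:tardy}
There are absolute constants $c,C>0$ such that, for all large $X$,
\[
\exp\bigl(X^{c/\log\log X}\bigr)\le\max_{m\le X}N^*(m)\le\exp(CX\log X).
\]
In particular,
\[
\limsup_{m\to\infty}\frac{\log\log\log N^*(m)}{\log\log m}=1.
\]
\end{thm}

\noindent The bounds of \cite{FL}, including the conditional one, do not show that this upper limit is positive. The upper bound in Theorem \ref{t:tardy} is easy. We expect the lower bound to be nearer the truth, but we cannot close the gap.

The same construction shows that, unless $\mathrm{P}=\mathrm{NP}$, the classes containing a totient have no description that can be checked in polynomial time.

\begin{thm}\label{t:np}
Given $a$ and $m$ in binary, it is NP-complete to decide whether the class $a\Mod{m}$ contains a totient. This remains true if the factorization of $m$ is part of the input.
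\end{thm}

\noindent The closest earlier result is due to Contini, Croot and Shparlinski \cite{CCS}, who showed, assuming a number-theoretic conjecture, that recognizing a single totient is NP-hard.

The moduli in these two theorems are specially constructed. However, some failure of Linnik's theorem is the rule once $4\mid m$.

\begin{thm}\label{t:typical}
For every $A$ there is a $B$ with the following property. If $4\mid m$ and $m$ has at least two distinct odd prime factors, one of which exceeds $B$, then $N^*(m)>m^A$.
\end{thm}

\noindent If $4\nmid m$, then a class modulo $m$ either contains a multiple of $4$ or has only odd members. Hence, for each $A>7/3$, the inequality $N^*(m)\le m^A$ holds for all large $m$ not divisible by $4$ and fails for almost all $m$ divisible by $4$.

A totient that is $2\Mod{4}$ has the form $p^{k-1}(p-1)$, and each prime $\ell\mid m$ restricts $k$ modulo $\ell-1$. Friedlander and Luca exclude small $k$ by Galois theory, which requires $k$ to be very small compared with $\ell$. We exclude exponents far larger than every prime factor of $m$. Once $k$ is known to be divisible by most of $\ell-1$, Weil's bound applies whatever the size of $k$, and the residue of $a$ modulo $\ell$ can be chosen to impose a further condition on $k$. The divisibility needed to start this process comes from an induction whose first step is an argument of \cite{FKP}.

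We use three recent preprints. The zero-free half-plane of \cite{O1} and the density estimate of \cite{CGL} enter only through Lemma \ref{l:ap}. The Poisson--Dirichlet law of \cite{O2} enters only through Lemma \ref{l:pd}. None of them is needed for Theorem \ref{t:typical}, or for the weaker lower bound $\exp\exp(c\sqrt{\log X})$ in Theorem \ref{t:tardy} (see Remark \ref{r:classical}).

\subsection{Notations}
The letters $p,\ell,r$ and $P$ are reserved for primes. We abbreviate $\gcd(a,b)$ to $(a,b)$ where no confusion with a pair is possible. As usual, $\tau(n)$ and $\omega(n)$ count the divisors and the prime divisors of $n$, and $P^+(n)$ is its largest prime factor, with $P^+(1)=1$. The number of primes $p\le x$ with $p\equiv b\Mod{q}$ is $\pi(x;q,b)$, and $\Li(x)=\int_2^x dt/\log t$. A proper prime power is $p^j$ with $j\ge2$. For a set $\cE$ of integers greater than $2$ we put
\[
\|\cE\|=\sum_{e\in\cE}\frac{\log e}{\varphi(e)}.
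\]
The letter $c$ in an estimate denotes a positive constant, not always the same. Such constants, and those implied by $O$ and $\ll$, may depend on parameters that have been fixed.

\section{Setup}
We begin with three lemmas on primes.

\begin{lem}\label{l:ap}
Fix $0<\delta<1$. If $m$ is large, $1\le g\le m$, $d\ge1$, $(b,gd)=1$ and $x\ge g^{7/3}m^\delta$, then
\[
\pi(x;gd,b)=\frac{\Li(x)}{\varphi(gd)}+O\left(\frac{x}{gm^{c}}\right).
\]
\end{lem}

\begin{proof}
If $d>m^{\delta/5}$, then both the left side and the main term are absorbed by the error term. Otherwise $q=gd$ satisfies $q^{7/3+\delta/4}\le x$, so $q^{7/3}\le x^{1-\kappa}$ for some $\kappa=\kappa(\delta)>0$.

By \cite[Theorem 1.1]{O1}, no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. By the functional equation, none vanishes in $0<\operatorname{Re}s<1/8$. By \cite[Theorem 1.2]{CGL}, for $\sigma\ge1/2$ and $T\ge1$ the $L$-functions modulo $q$ have in all $O_\epsilon((qT)^{7(1-\sigma)/3+\epsilon})$ zeros $\beta+i\gamma$ with $\beta\ge\sigma$ and $|\gamma|\le T$.

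Put $\theta=\kappa/32$ and $T=x^{2\theta}$, and let $2\le y\le x$. Bound the indicator function of $[0,y]$ above and below by smooth weights with a transition of length $yx^{-\theta}$. Their Mellin transforms are $O_j(y^{\operatorname{Re}s}|s|^{-1}(1+|s|x^{-\theta})^{-j})$ for every $j$. Moving the contour to $\operatorname{Re}s=1/16$ gives
\[
\sum_{\substack{n\le y\\ n\equiv b\Mod{q}}}\Lambda(n)-\frac{y}{\varphi(q)}
\ll\frac{x^{1-\theta}\log x}{\varphi(q)}+x^{1/2}
+\frac1{\varphi(q)}\sum_{\chi}\sum_{\substack{\beta\ge1/8\\|\gamma|\le T}}x^\beta .
\]
Since $(qT)^{7/3}\le x^{1-\kappa/2}$, the double sum is
\[
\ll x^{1+\theta}\max_{1/2\le\sigma\le7/8}\bigl((qT)^{7/3}/x\bigr)^{1-\sigma}\le x^{1-\theta}.
\]
As $q\le x^{3/7}$, partial summation yields $\pi(x;q,b)=\Li(x)/\varphi(q)+O(x^{1-\theta/2}/q)$, which suffices.
\end{proof}

\begin{lem}\label{l:pd}
There is $\rho>0$ such that, for large $x$, at least $\rho x/\log x$ primes $\ell\in(x/2,x]$ satisfy
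\[
\ell-1=Pu,\qquad x^{1/40}<P<x^{1/30},\qquad P^+(u)\le x^{1/300}.
\]
\end{lem}

\begin{proof}
Let $V_1\ge V_2$ be the logarithms of the two largest prime factors of $\ell-1$, counted with multiplicity, divided by $\log(\ell-1)$. By \cite[Theorem 1.1]{O2}, for continuous $F$ the mean of $F(V_1,V_2)$ over the odd primes $\ell\le x$ tends to $\mathbb{E}F(L_1,L_2)$, where $(L_1,L_2,\dots)$ has the Poisson--Dirichlet distribution with parameter one. By subtraction, the same holds over $(x/2,x]$. The open set defined by $1/35<L_1<1/30$ and $L_2<1/300$ has positive probability. It remains to take $0\le F\le1$ supported in this set and with positive expectation.
\end{proof}

\begin{lem}\label{l:sieve}
There is an absolute constant $\eta\in(0,1/100)$ such that the following hold for all large $Y$ and all $D\le Y^{1/2}$.
\begin{enumerate}
\item[(a)] For any set $\cE$ of integers greater than $2$, at most $8\|\cE\|\,Y/(\varphi(D)\log Y)$ primes $\ell\le Y$ satisfy $De\mid\ell-1$ for some $e\in\cE$.
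\item[(b)] At most $Y/(100\varphi(D)\log Y)$ primes $\ell\le Y$ have the form $1+DeP$ with $e\le Y^{3\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $e\le Y^{1/4}$ the Brun--Titchmarsh inequality gives $\pi(Y;De,1)\le8Y/(\varphi(D)\varphi(e)\log Y)$. For larger $e$ we have $\pi(Y;De,1)\le Y/(De)\le4Y\log e/(De\log Y)$. This proves (a).

In (b), the upper bound sieve \cite[Theorem 3.12]{HR} allows $O(Y/(\varphi(D)\varphi(e)\log^2Y))$ values of $P$ for each $e$. For large $Y$ the sum over $e$ is $O(\eta Y/(\varphi(D)\log Y))$, with an absolute implied constant. We take $\eta$ small.
\end{proof}

\noindent We keep this $\eta$ from now on.

Next we describe the classes used for Theorems \ref{t:tardy} and \ref{t:np}. For $k\ge1$ put
\[
f_k(X)=X^{k-1}(X-1).
\]
For $b\in\FF_\ell$, we say that $k$ \emph{passes} the pair $(\ell,b)$ if $b\in f_k(\FF_\ell^\times)$, and that it \emph{fails} the pair otherwise. This depends only on $k$ modulo $\ell-1$. If $\ell-1\mid k$, then $f_k(x)=1-1/x$ on $\FF_\ell^\times$. Therefore
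\begin{equation}\label{e:zero}
\text{a multiple of $\ell-1$ passes $(\ell,b)$ if and only if $b\ne1$.}
\end{equation}
A \emph{system} is a finite set of pairs $(\ell,b)$ with distinct primes $\ell\ge7$. An exponent passes a system if it passes each of its pairs. The following is a variant of \cite[Lemma 3]{FKP}.

\begin{lem}\label{l:class}
Given a system, let $m=60\prod\ell$ and define $a$ by $a\equiv50\Mod{60}$ and $a\equiv b\Mod{\ell}$ for each pair $(\ell,b)$. The class $a\Mod{m}$ contains a totient if and only if some even $k$ passes the system. If $k_0$ is the least such $k$, then $N(a,m)\ge3^{k_0}$.
\end{lem}

\begin{proof}
Suppose that $\varphi(n)\equiv a\Mod{m}$. Then $\varphi(n)\equiv2\Mod{4}$ and $\varphi(n)\ne2$, so $n=p^k$ or $2p^k$ with $p$ odd, and $\varphi(n)=f_k(p)$. Since $f_k(p)\equiv2\Mod{3}$ and $f_k(p)\ne2$, we have $p\equiv2\Mod{3}$ and $k$ is even. A pair $(\ell,b)$ with $\ell\ne p$ has $b=f_k(p)$, and a pair with $\ell=p$ has $b=0=f_k(1)$. So $k$ passes the system, and $n\ge3^k$.

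Conversely, let $k$ be even and let $f_k(x_\ell)=b$ with $x_\ell\ne0$ for each pair. Choose a prime $p\equiv11\Mod{60}$ with $p\equiv x_\ell\Mod{\ell}$ for all $\ell$. Then $\varphi(p^k)\equiv a\Mod{m}$.
\end{proof}

\section{Classes containing a multiple of 4}
In this section we prove Theorem \ref{t:upper}. Fix a large integer $h$ and put $\delta=1/h$.

\begin{proof}[Proof of \eqref{e:all}]
Choose the representative $a$ to be a multiple of $4$. After multiplying $m$ by a constant, we may assume that $m$ is large and $12\mid m$. As $f_1(2)=1$ and $f_2(2)=2$, there is $j\in\{1,2\}$ with $3\nmid f_j(2)+a$.

For each prime $\ell\ge5$ dividing $m$, let $\Omega_\ell$ be the set of nonzero roots of $(X-1)(f_j(X)+a)$ modulo $\ell$. Then $|\Omega_\ell|\le3$. Put $x=m^\delta$. By inclusion-exclusion and Lemma \ref{l:ap} with $g=1$, the number of primes $r\le x$ with $r\equiv11\Mod{12}$ that lie in no $\Omega_\ell$ is
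\[
\frac{\Li(x)}4\prod_{\ell\mid m,\ \ell\ge5}\left(1-\frac{|\Omega_\ell|}{\ell-1}\right)+O\bigl(4^{\omega(m)}xm^{-c}\bigr).
\]
The product is at least $4^{-\omega(m)}=m^{-o(1)}$. Hence there is such a prime $r$ that does not divide $m$.

The integer $u=f_j(r)/2$ is odd and $a/2$ is even. By the choice of $j$ and $r$, both $u$ and $u+a/2$ are coprime to $m$. Lemma \ref{l:ap} with $g=m$ now gives a prime $p$ with $r<p\le m^{7/3+\delta}$ and $up\equiv u+a/2\Mod{m}$. Thus
\[
\varphi(r^jp)=2u(p-1)\equiv a\Mod{m},\qquad r^jp\le m^{7/3+3\delta}.\qedhere
\]
\end{proof}

\begin{remark}
For even $a$, run this argument with $2a$ in place of $a$, and require also that $p\equiv2\Mod{u}$. Carmichael's function then satisfies $\lambda(r^jp)=u(p-1)\equiv a\Mod{m}$. So every class with an even member contains $\lambda(n)$ for some $n\ll_\epsilon m^{7/3+\epsilon}$. The exponent in \cite[Theorem 2]{FL} is $13$.
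\end{remark}

For \eqref{e:odd} we follow the character sum argument of \cite{CG,Jha}, with one more prime to supply the factor $g$. Let $q\le m$ be odd. For $m^\delta\le y\le m^2$ and a character $\chi$ modulo $q$, put
\[
I(y)=\{p: y/2<p\le y,\ (p-1,q)=1\},\qquad
S(y,\chi)=\frac1{|I(y)|}\sum_{p\in I(y)}\chi(p-1).
\]

\begin{lem}\label{l:char}
Fix $A>0$. Let $m$ be large and let $\chi$ have conductor $d$. Then $|I(y)|\gg y/\log^2m$, and
\begin{align}
|S(y,\chi)|&=\mu^2(d)\prod_{\ell\mid d}\frac1{\ell-2}+O(m^{-c})&&\text{if }d\le\log^Am,\label{e:small}\\
|S(y,\chi)|&\ll(\log m)^{7-A/3}&&\text{if }d>\log^Am\text{ and }y\ge qm^\delta.\label{e:large}
\end{align}
\end{lem}

\begin{proof}
Let $\chi_d$ be the primitive character inducing $\chi$, and let $q_1$ be the product of the primes dividing $q$ but not $d$. For $d\le\log^Am$, M\"obius inversion over the divisors of $q_1$ and Lemma \ref{l:ap} give
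\[
\sum_{p\in I(y)}\chi(p-1)=\frac{\Li(y)-\Li(y/2)}{\varphi(d)}\prod_{\ell\mid q_1}\frac{\ell-2}{\ell-1}
\sum_{\substack{v\bmod d\\(v,d)=1}}\chi_d(v-1)+O(ym^{-c}).
\]
The sum over $v$ equals $\mu(d)\chi_d(-1)$ by \cite[Lemma 3.1]{Jha}. The case $d=1$ gives the bound for $|I(y)|$, and dividing by that case gives \eqref{e:small}.

For nonprincipal $\chi$, Rakhmonov \cite[Theorem 1]{Ra} proved that
\[
\sum_{p\le x}\chi(p-1)\ll x(\log x)^5\tau(d)\left(\sqrt{1/d+d\,\tau^2(q_1)/x}+x^{-1/6}\tau(q_1)\right).
\]
Taking $x=y$ and $x=y/2$, we obtain $S(y,\chi)\ll d^{-1/3}\log^7m+m^{-\delta/7}$ when $y\ge qm^\delta$. This implies \eqref{e:large}.
\end{proof}

\begin{proof}[Proof of \eqref{e:odd}]
By \eqref{e:all} we may assume that $m$ is large. Write $m=gq$ and $a=ga'$, so that $(a',q)=1$. Put $y_0=g^{4/3}m^\delta$. By M\"obius inversion and Lemma \ref{l:ap}, the number of $s\in(y_0/2,y_0]$ with $(s,q)=1$ and $gs+1$ prime is
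\[
\frac{\Li(gy_0+1)-\Li(gy_0/2+1)}{\varphi(g)}\prod_{\ell\mid q}\left(1-\frac{\varphi(g)}{\varphi(g\ell)}\right)+O(y_0m^{-c})\gg\frac{y_0}{\log^2m},
\]
where we used that $q$ is odd. Let $I_0$ consist of those $s$ that lie in the most popular class modulo $3$. Choose $u\in\{1,2\}$ so that $us\equiv a'\Mod{3}$ on $I_0$ if $3\mid q$, and take $u=1$ otherwise.

Let $y_1,y_2,y_3$ be at least as large as, and within a bounded factor of,
\[
qm^\delta,\qquad m^\delta\max(1,q/y_0),\qquad m^\delta
\]
respectively. We choose them so that the three intervals $(y_i/2,y_i]$ and the interval $(gy_0/2,2gy_0]$ are disjoint. It is enough to solve
\begin{equation}\label{e:cong}
us(p_1-1)(p_2-1)(p_3-1)\equiv a'\Mod{q},\qquad s\in I_0,\quad p_i\in I(y_i).
\end{equation}
Indeed, $n=u^2(gs+1)p_1p_2p_3$ then satisfies $\varphi(n)\equiv a\Mod{m}$ and $n\ll m^{1+3\delta}\max(y_0,q)$.

Let $S_0(\chi)$ be the mean of $\chi$ over $I_0$, and put $S_i(\chi)=S(y_i,\chi)$ for $i=1,2,3$. The number of solutions of \eqref{e:cong} is a positive multiple of
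\begin{equation}\label{e:sum}
\sum_{\chi\bmod q}\chi(u)\overline{\chi}(a')S_0(\chi)S_1(\chi)S_2(\chi)S_3(\chi).
\end{equation}
The principal character contributes $1$, and so does the character of conductor $3$ if there is one. Take $A=48h+24$. For odd squarefree $d$ there are $\prod_{\ell\mid d}(\ell-2)$ primitive characters modulo $d$. By \eqref{e:small} and $|S_0|\le1$, the conductors $5\le d\le\log^Am$ therefore contribute, in absolute value, at most
\[
2\prod_{\ell\ge5}\left(1+\frac1{(\ell-2)^2}\right)-2+o(1)\le2e^{\pi^2/8-1}-2+o(1)<0.6.
\]

For the other characters we use the inequality $\sum_\chi|\sum_{n\le M}c_n\chi(n)|^2\le2M\sum|c_n|^2$, valid for $M\ge q$. Together with $\sum_{n\le M}\tau^2(n)\ll M\log^3M$, it gives
\[
\sum_\chi|S_1|^2\ll\log^2m,\qquad\sum_\chi|S_0S_2|^2\ll\log^{11}m,\qquad\sum_\chi|S_3|^{2h}\ll\log^{2h}m.
\]
By the Cauchy--Schwarz inequality, the characters with $|S_3|\le\log^{-7}m$ contribute $o(1)$. Only $O(\log^{16h}m)$ characters remain. By \eqref{e:large}, those among them with $d>\log^Am$ contribute $O(1/\log m)$. Hence \eqref{e:sum} is positive.
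\end{proof}

\section{Residues omitted modulo a prime}
We now estimate how many residues $f_k$ omits. For general $k$ we use a weak bound of Ford, Konyagin and Pomerance.

\begin{lem}\label{l:weak}
Let $\ell\ge29$, and let $k$ be even with $\ell-1\nmid k$. Then $k$ fails $(\ell,b)$ for at least $\sqrt\ell/2$ residues $b\ne1$.
\end{lem}

\begin{proof}
We may assume that $2\le k\le\ell-2$. Then $f_k$ takes fewer than $\ell-\sqrt{\ell/2}$ values on $\FF_\ell^\times$ by \cite[Lemma 4]{FKP}, and $\sqrt{\ell/2}-1\ge\sqrt\ell/2$.
\end{proof}

\noindent It is suggested in \cite{FKP} that a positive proportion of the residues is omitted. The next lemma proves this when $k$ is divisible by most of $\ell-1$, and it also allows us to let a few chosen exponents pass. The reduction to roots of unity is a familiar device for such polynomials; see \cite{WL}.

\begin{lem}\label{l:strong}
Let $\ell$ be large and $\ell-1=hs$ with $2\le h\le\ell^{1/20}$. Let $0\le j\le\min(6,\varphi(h))$. Suppose that $\kappa_1,\dots,\kappa_j$ are coprime to $h$ and that $\kappa\not\equiv0,\kappa_1,\dots,\kappa_j\Mod{h}$. Then there are at least $\ell/(7h^j)$ residues $b\ne1$ such that $s\kappa_1,\dots,s\kappa_j$ pass $(\ell,b)$ and $s\kappa$ fails it.
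\end{lem}

\begin{proof}
Let $H$ be the subgroup of order $h$ in $\FF_\ell^\times$. We consider only $b\notin H$, so in particular $b\ne1$. For $\zeta\in H$ put $Y_\zeta(b)=(1-b/\zeta)^s\in H$. If $x^{s\nu}=\zeta$, then the equation $f_{s\nu}(x)=b$ says that $1/x=1-b/\zeta$. It follows that
\begin{equation}\label{e:crit}
s\nu\text{ passes }(\ell,b)\iff Y_\zeta(b)^\nu=\zeta^{-1}\text{ for some }\zeta\in H.
\end{equation}
Suppose that the values of $Y_\zeta$ are prescribed at $u\le9$ distinct elements $\zeta$. We detect these conditions with the characters of order dividing $h$. The linear polynomials $1-X/\zeta$ have distinct roots, so Weil's bound shows that the number of such $b$ is
\begin{equation}\label{e:weil}
\ell h^{-u}+O(\sqrt\ell).
\end{equation}

Choose distinct generators $\zeta_1,\dots,\zeta_j$ of $H$, and define $y_i\in H$ by $y_i^{\kappa_i}=\zeta_i^{-1}$. Let $\cB$ be the set of $b\notin H$ with $Y_{\zeta_i}(b)=y_i$ for all $i$. By \eqref{e:crit}, each $s\kappa_i$ passes $(\ell,b)$ when $b\in\cB$. Moreover $y_i^\kappa\ne\zeta_i^{-1}$, because $y_i$ generates $H$ and $\kappa\not\equiv\kappa_i\Mod{h}$.

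The $\kappa$th powers in $H$ form a subgroup of order $h'=h/(\kappa,h)\ge2$. Let $Z$ be this subgroup with $\zeta_1,\dots,\zeta_j$ removed, and put $z=|Z|\le h'$. For $b\in\cB$, the exponent $s\kappa$ fails exactly when none of the equations $Y_\zeta(b)^\kappa=\zeta^{-1}$ with $\zeta\in Z$ holds. Each equation allows $h/h'$ values of $Y_\zeta$. By Bonferroni's inequality and \eqref{e:weil}, the number of $b\in\cB$ for which $s\kappa$ fails is at least
\[
\frac{\ell}{h^j}\left(1-\frac{z}{h'}+\binom z2\frac1{h'^2}-\binom z3\frac1{h'^3}\right)-O(h^3\sqrt\ell).
\]
If $z\le1$, the bracket is at least $1/2$. If $z\ge2$, it is at least
\[
1-\frac z{h'}+\frac23\binom z2\frac1{h'^2}\ge1-\frac z{h'}+\frac16\left(\frac z{h'}\right)^2\ge\frac16.
\]
The error term is negligible because $h^{j+3}\le\ell^{9/20}$.
\end{proof}

For bounded exponents we use a function field version of the Galois group computation in \cite{FL}.

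\begin{lem}\label{l:galois}
Fix $K\ge2$. For large $\ell$ there are at least $4^{-K}\ell$ residues $b\ne1$ such that all of $2,3,\dots,K$ fail $(\ell,b)$.
\end{lem}

\begin{proof}
Let $G\subseteq\mathfrak S_2\times\dots\times\mathfrak S_K$ be the Galois group of $\prod_{k=2}^K(f_k(X)-T)$ over $\overline{\FF}_\ell(T)$. Since $\ell>K$, all ramification is tame. The only nonzero critical point of $f_k$ is $(k-1)/k$. It is simple, and the critical value is $t_k=-(k-1)^{k-1}/k^k$. These rational numbers are distinct and nonzero, and remain so modulo a large prime. Hence inertia at $T=t_k$ is generated by an element that is a transposition in $\mathfrak S_k$ and trivial in the other factors.

The image of $G$ in $\mathfrak S_k$ is transitive, and inertia at $T=0$ supplies a $(k-1)$-cycle. So this image is doubly transitive, and the conjugates of our element give all transpositions in the factor $\mathfrak S_k$. Thus $G$ is the full product, and so is the Galois group over $\FF_\ell(T)$.

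At least a third of the elements of $\mathfrak S_k$ have no fixed point. By the Chebotarev theorem for function fields \cite[Proposition 6.4.8]{FJ}, there are at least $3^{-K}\ell-O_K(\sqrt\ell)$ residues $b$ for which no $f_k(X)-b$ with $2\le k\le K$ has a root in $\FF_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:typical}]
Fix an integer $K\ge\max(2,3A)$. Let $\ell_1<\ell_2$ be odd primes dividing $m$, with $\ell_2$ large. Let $\cA$ be the set of classes $a\Mod{m}$ such that
\[
a\equiv2\Mod{4},\qquad a\equiv-1\Mod{\ell_1},\qquad(a-1,m)=1,
\]
and $a$ reduces modulo $\ell_2$ to one of the residues in Lemma \ref{l:galois}. Since $\ell_1<\sqrt m$, we have $|\cA|\gg\varphi(m)/\ell_1\gg m^{2/5}$. Each of these classes contains a totient: if $k=\varphi(m)$ and $p\equiv(1-a)^{-1}\Mod{m}$, then $\varphi(p^k)\equiv a\Mod{m}$.

If $\varphi(n)$ lies in a class of $\cA$, then $n$ is $4$, $p^k$ or $2p^k$. When $p\nmid m$, the prime $\ell_1$ excludes $k=1$ and the prime $\ell_2$ excludes $2\le k\le K$. So there are only $O(m^{1/3}\log m)$ such $n\le m^{K/3}$. They cannot account for all the classes in $\cA$, and therefore $N^*(m)>m^{K/3}$.
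\end{proof}

\begin{remark}
A question in \cite[Section 2]{FKP} asks, in particular, whether every nontotient that is $2\Mod{4}$ lies in a totient-free class. The answer is no. The number $90=f_2(10)=f_2(-9)$ is not a totient. Modulo any prime power, one of $10$ and $-9$ is a unit. So for every $m$ there are infinitely many primes $p$ with $\varphi(p^2)\equiv90\Mod{m}$.
\end{remark}

\section{Forcing divisors of the exponent}
To apply Lemma \ref{l:strong}, we need a small system that forces $k$ to have very many divisors. We first force one fixed divisor, without regard to cost. The argument is that of \cite[Theorem 2]{FKP}, except that we leave $k$ free modulo $3$.

\begin{lem}\label{l:base}
Let $4\mid R$ and $3\nmid R$. There is a system whose pairs satisfy $\ell\equiv1\Mod{R}$, $\ell\equiv2\Mod{3}$ and $b\ne1$, such that every even $k$ passing it is divisible by $R$.
\end{lem}

\begin{proof}
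Let $Y$ be large in terms of $R$. Let $D$ run over the numbers $Rp_1p_2$ with $Y^{1/4-\eta}<p_1<p_2\le2Y^{1/4-\eta}$, and put
\[
M=\frac{Y}{\log Y}\sum_D\frac1{\varphi(D)}\gg\frac{Y}{\log^3Y}.
\]
By the Bombieri--Vinogradov theorem, there are $(1/2+o(1))M$ choices of $D$ and $\ell\le Y$ with $\ell\equiv1\Mod{D}$ and $\ell\equiv2\Mod{3}$. If $\ell-1$ has a prime factor $P>Y^{1/2-\eta}$, then $\ell=1+DeP$ with $e\le Y^{3\eta}$. By Lemma \ref{l:sieve}(b), this happens for at most $M/100$ choices. Each $\ell$ occurs with at most six values of $D$. We thus obtain a set $\cP$ of $\gg Y/\log^3Y$ primes in the required classes with $P^+(\ell-1)\le Y^{1/2-\eta}$. The least common multiple $L$ of the numbers $\ell-1$ satisfies $\log L\ll Y^{1/2-\eta}$.

For each $\ell\in\cP$, choose $b\ne1$ uniformly and independently. If $k$ is even and $R\nmid k$, then no $\ell-1$ divides $k$. By Lemma \ref{l:weak}, the probability that $k$ passes all the pairs is at most
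\[
\left(1-\frac1{2\sqrt Y}\right)^{|\cP|}\le\exp\bigl(-c\sqrt Y/\log^3Y\bigr)<\frac1L.
\]
Only $k$ modulo $L$ matters, so some choice excludes every such $k$.
\end{proof}

We now add primes to the forced divisor one at a time. We may leave out a prescribed sparse set $\cV$ of primes, which will carry the variables in the proof of Theorem \ref{t:np}.

\begin{lem}\label{l:force}
Fix $0<\beta\le1/100$. There are a number $w_1$ and a set $\cE$, which contains all large proper prime powers and has $\|\cE\|\le\beta$, with the following property. Given $w\ge w_1$ and a set $\cV$ of primes in $(w_1,w]$ with $\|\cV\|\le\beta$, one can construct in time $w^{O(1)}$ a system $\cF$ and an even integer $t$ such that:
\begin{enumerate}
\item[(i)] every pair in $\cF$ has $\ell\le w^3$ and $b\ne1$, and no prime in $\cV\cup\{3\}$ divides $t$ or any of the numbers $\ell-1$;
\item[(ii)] every even $k$ that passes $\cF$ is divisible by $t$;
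\item[(iii)] if $P^+(s)\le w$ and $s$ has no divisor in $\cE\cup\cV\cup\{3\}$, then $s\mid t$.
\end{enumerate}
\end{lem}

\begin{proof}
For a prime $r\ge5$, put $Y_r=r^{2+\eta}$ and $M_r=Y_r/((r-1)\log Y_r)$. Call $r$ \emph{poor} if fewer than $M_r/5$ primes satisfy
\begin{equation}\label{e:poor}
\ell\le Y_r,\qquad\ell\equiv1\Mod{r},\qquad\ell\equiv11\Mod{12}.
\end{equation}
The expected number is asymptotic to $M_r/4$. We use the Bombieri--Vinogradov theorem in the form that includes a maximum over the length of the interval. Each poor $r\in(z,2z]$ contributes $\gg z^{1+\eta}/\log z$ to a total error of $O(z^{2+\eta}/\log^4z)$, so there are $O(z/\log^3z)$ of them. Consequently $\sum(\log e)/\varphi(e)$ converges when $e$ runs over the poor primes and the proper prime powers.

Let $\cE$ be the set of poor primes and proper prime powers exceeding a large constant $w_0$, chosen so that $\|\cE\|\le\beta$. Let $R$ be the least common multiple of the integers up to $w_0$ that are not divisible by $3$. Fix a system $\cF_0$ as in Lemma \ref{l:base}, and let $w_1$ exceed $w_0$ and all the primes of $\cF_0$. These data do not depend on $w$ or $\cV$.

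Start with $\cF=\cF_0$ and $t=R$, and take the primes $r\in(w_0,w]\setminus\cV$ in increasing order. At the step $r$, search for $r-1$ distinct primes
\[
\ell_i=1+rs_i\le r^3,\qquad\ell_i\equiv3\Mod{4},\qquad s_i\mid t\qquad(1\le i\le r-1).
\]
If there are not that many, go on to the next $r$. Otherwise, note that all prime factors of the current $t$ are less than $r$. We may therefore choose $k_i\equiv0\Mod{s_i}$ with $k_i\equiv i\Mod{r}$. This exponent is even and is not divisible by $\ell_i-1$. By Lemma \ref{l:weak} it fails $(\ell_i,b_i)$ for some $b_i\ne1$, which we find by trying all residues. Add these pairs to $\cF$ and replace $t$ by $rt$.

The running time is $w^{O(1)}$. No prime is used twice, because $P^+(\ell_i-1)=r$ and the primes of $\cF_0$ are $1\Mod{4}$. Property (i) is clear from the construction. Property (ii) is preserved at each step, since a multiple $k$ of the old $t$ with $k\equiv i\not\equiv0\Mod{r}$ is congruent to $k_i$ modulo $\ell_i-1$, and so fails $(\ell_i,b_i)$.

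For (iii), we show by induction that the search succeeds whenever $r\notin\cE$. At least $M_r/5$ primes $\ell=1+rs$ satisfy \eqref{e:poor}, and for all of them $3\nmid s$. By Lemma \ref{l:sieve}(a), at most $16\beta M_r$ of these $s$ have a divisor in $\cE\cup\cV$. If $s=eP$ with $P\ge r$, then $e\le r^\eta$, and by Lemma \ref{l:sieve}(b) there are at most $M_r/100$ such $s$. At least $3M_r/100\ge r$ primes remain, provided $w_0$ is large. For each of them, every prime power dividing $s$ either divides $R$ or is a prime in $(w_0,r)$ outside $\cE\cup\cV$. By the induction hypothesis $s\mid t$, and the search succeeds. Thus the final $t$ is divisible by $R$ and by every prime in $(w_0,w]$ outside $\cE\cup\cV$, which gives (iii).
\end{proof}

\begin{remark}\label{r:classical}
Take $\cV=\emptyset$. The system $\cF$ has $O(w^2/\log w)$ pairs, so the modulus in Lemma \ref{l:class} satisfies $\log m\ll w^2$. By (iii), $\log t\ge\sum_{r\le w}\log r-\beta w-\log3\gg w$. By \eqref{e:zero}, some even exponent passes $\cF$. Hence $\max_{m\le X}N^*(m)\ge\exp\exp(c\sqrt{\log X})$, and we have used neither Lemma \ref{l:ap} nor Lemma \ref{l:pd}.
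\end{remark}

\section{Construction of the classes and final steps}
In Lemma \ref{l:force} we spent about $r$ pairs to exclude $r$ classes of exponents. With Lemma \ref{l:strong}, each new pair excludes a fixed proportion of the exponents that remain.

\begin{proof}[Proof of Theorem \ref{t:tardy}]
Let $x$ be large and $w=x^{1/300}$. Apply Lemma \ref{l:force} with $\beta=\min(\rho/16,1/100)$ and $\cV=\emptyset$ to obtain $\cF$ and $t$. From the primes in Lemma \ref{l:pd}, discard those for which $\ell-1$ has a divisor in $\cE$. By Lemma \ref{l:sieve}(a) with $D=1$, at least $\rho x/(2\log x)$ primes remain. Since $\cE$ contains all large powers of $3$, property (iii) shows that each of them satisfies
\[
\ell-1=hs,\qquad h=3^\nu P,\qquad\nu=O(1),\qquad s\mid t.
\]
In particular $h\le\ell^{1/20}$. A given $P$ occurs for at most $x^{39/40}$ primes $\ell$, so $\gg x^{1/40}/\log x$ different primes $P$ occur. We may therefore select
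\[
J=\lceil w^3\rceil=\lceil x^{1/100}\rceil
\]
primes $\ell_1,\dots,\ell_J$ with distinct $P_1,\dots,P_J$. They exceed $x/2$, so they do not occur in $\cF$.

Choose residues $b_i\ne1$ modulo $\ell_i$ uniformly and independently, and put $K=e^{J/20}$. Let $k\le K$ be a positive multiple of $t$. Fewer than $J/2$ of the $P_i$ divide $k$. For each of the other indices, Lemma \ref{l:strong} with $j=0$ shows that $k$ fails $(\ell_i,b_i)$ with probability at least $1/7$. The expected number of such $k$ that pass all $J$ pairs is thus at most
\[
K(6/7)^{J/2}<1.
\]
Fix a choice for which there are none, and add these pairs to $\cF$. By (ii), no even $k\le K$ passes the enlarged system. By \eqref{e:zero}, the product of all its numbers $\ell-1$ does pass. Lemma \ref{l:class} now gives a class that contains a totient and satisfies
\[
\log m\ll w^3\log w,\qquad\log N(a,m)\ge K\ge\exp(w^3/20).
\]
Given a large $X$, choose $x$ so that $w^3=c_1\log X/\log\log X$, with $c_1>0$ small enough to ensure $m\le X$. This proves the lower bound.

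For the upper bound, Theorem \ref{t:upper} lets us assume that the class contains neither $1$ nor a multiple of $4$. Any totient in it then has the form $f_k(p)$. For $k\ge m$, the residue of $f_k(p)$ modulo $m$ has period $\varphi(m)$ in $k$, so we may take $k\le2m$. Either $p\mid m$, or by Linnik's theorem we may replace $p$ by a prime of size $m^{O(1)}$ in the same class. Hence $\log N(a,m)\ll m\log m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:np}]
A class containing $1$ or a multiple of $4$ contains a totient, and this case is easy to recognize. By the preceding paragraph and Dirichlet's theorem, any other class contains a totient if and only if $f_k(x)\equiv a\Mod{m}$ for some $1\le k\le2m$ and some $1\le x\le m$ that is either prime or coprime to $m$. Such $k$ and $x$ can be checked in polynomial time, so the problem is in NP.

For hardness we reduce from the $3$-colourability of connected graphs, which is NP-complete \cite{GJ}. Let $\Gamma$ be a connected graph on the vertices $1,\dots,n$, where $n$ may be assumed large. Choose a set $\cV=\{v_1,\dots,v_n\}$ of $n$ primes in $(n^2,2n^2]$, so that $\|\cV\|\ll(\log n)/n$. The residue of $k$ modulo $v_i$ will be the colour of the vertex $i$. Apply Lemma \ref{l:force} with $\beta=1/100$ and $w=n^{100}$ to obtain $\cF$ and $t$.

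We introduce moduli $h$, each with a set $\cA_h$ of permitted classes. For an edge $ij$, let $h=v_iv_j$, and let $\cA_h$ consist of the six classes whose residues modulo $v_i$ and $v_j$ are distinct elements of $\{1,2,3\}$. We also take $h=3v_1$, with $\cA_h=\{1\}$. In every case $h\le4n^4\le(w/2)^{1/20}$.

By Lemma \ref{l:ap}, for each $h$ there are at least $(1/4-o(1))w/(\varphi(h)\log w)$ primes $\ell=1+hs$ in $(w/2,w]$ with $3\nmid s$. By Lemma \ref{l:sieve}(a), at most $0.16\,w/(\varphi(h)\log w)$ of these $s$ have a divisor in $\cE\cup\cV$. By (iii), more than $n^{90}$ of the primes therefore have $s\mid t$. For these, $(s,h)=1$ by (i).

For each $h$ and each class $u\Mod{h}$ outside $\cA_h\cup\{0\}$, take one such prime $\ell$ that has not been used before. At most $4n^6$ primes are needed in all. By Lemma \ref{l:strong}, there is a residue $b$ such that a multiple $k$ of $s$ passes $(\ell,b)$ if $k\bmod h\in\cA_h$ and fails it if $k\equiv u\Mod{h}$. Add this pair to $\cF$. All the primes and residues can be found by exhaustive search in time $n^{O(1)}$.

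Finally, add the pair $(7,1)$. The prime $7$ has not been used, by (i). An even $k$ passes this pair exactly when $k\equiv1\Mod{3}$. Indeed, $k\equiv0\Mod{6}$ fails by \eqref{e:zero}, $k\equiv2\Mod{6}$ fails because $X^2-X-1$ has no root modulo $7$, and $f_4(2)\equiv1\Mod{7}$.

Suppose that $\Gamma$ has a proper colouring with the colours $1,2,3$. We may assume that the vertex $1$ has colour $1$. By (i), we can choose $k$ divisible by $t$ and by $\ell-1$ for every prime $\ell$ of the original system $\cF$, with $k\equiv1\Mod{3}$ and with $k$ congruent modulo each $v_i$ to the colour of $i$. This $k$ is even and passes every pair.

Conversely, let an even $k$ pass every pair. Then $t\mid k$ by (ii), so $k\bmod h\in\cA_h\cup\{0\}$ for each $h$. The pair $(7,1)$ gives $k\equiv1\Mod{3}$, and the modulus $3v_1$ then gives $k\equiv1\Mod{v_1}$. If $ij$ is an edge and $v_i\nmid k$, then $k\bmod v_iv_j\in\cA_{v_iv_j}$, and in particular $v_j\nmid k$. Since $\Gamma$ is connected, the residues of $k$ modulo the $v_i$ form a proper $3$-colouring.

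By Lemma \ref{l:class}, the class attached to our system contains a totient if and only if $\Gamma$ is $3$-colourable. The numbers $a$ and $m$, together with the factorization of $m$, are computed in time $n^{O(1)}$.
\end{proof}

\end{document}
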